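\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{\it Example}
\newcommand{\bpf}{\noindent{\it Proof.~~}}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\ot}{\otimes}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\act}{\triangleright}
\newcommand{\Hom}{\operatorname{Hom}}
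\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ini}{\operatorname{in}}

\title{\Large\bf CANCELLATION AND CHERN-CONNES CLASSIFICATION OF VECTOR BUNDLES
OVER QUANTUM HOMOGENEOUS SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the Chern-Connes pairing classifies, up to isomorphism, the finitely
generated projective modules of rank at least two over the coordinate algebra of any
quantum flag manifold. We also prove that all such modules over the coordinate algebra
$\cO_q(G)$ of a simply connected simple quantum group are free. Both results come from
a cancellation theorem which covers quantum Stiefel manifolds, odd spheres and lens
spaces as well. The bound two does not depend on the dimension and cannot be lowered.
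As an application, we show that over a quantum flag manifold the pairing is the only
obstruction to cleftness for semisimple structure groups, and that the quantum frame
bundles $SU_q(n+1)\to S_q^{2n+1}$, $n\ge2$, are cleft, although their classical limits
are non-trivial.
\end{abstract}

\section*{Introduction}

A strong connection turns the modules associated to a Hopf-Galois extension into
idempotent matrices, and these can be paired with cyclic cocycles. This method was set
up by D\c{a}browski, Grosse and Hajac \cite{dgh}, carried out for the quantum Hopf line
bundles in \cite{hm,h}, and developed into the Chern-Galois character in \cite{bh}. The
resulting numbers can show that two quantum vector bundles differ, or that an extension
is not cleft. They do not show that two bundles agree. Thus, to prove that the module
of Dirac spinors on the quantum sphere is free, \cite{dgh} exhibits an isomorphism by
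hand. The question behind this is how much of a quantum vector bundle is determined by
its Chern-Connes numbers.

The main point of this paper is that, over quantum flag manifolds and in rank at least
two, they determine everything. Let $G$ be a simply connected complex simple group and
$0<q<1$. A quantum flag manifold of $G$ with $N$ Schubert cells carries $N$ explicit
traces, one of which computes the rank. We show that, for each $n\ge2$, the other
traces give a {\em bijection} from the isomorphism classes of finitely generated
projective modules of rank $n$ onto $\Z^{N-1}$ (Theorem~\ref{flag}). We also solve
Serre's problem for quantum groups: all finitely generated projective
$\cO_q(G)$-modules of rank at least two are free (Corollary~\ref{serre}). Both are
consequences of a splitting and cancellation theorem for the quotients of the quantum
group by all standard quantum subgroups lying between a Levi subgroup and its derived
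group (Theorem~\ref{main}). This theorem is false for $q=1$. For instance, $S^5$ carries
a stably trivial non-trivial bundle of rank two, and rank two bundles on $\C P^3$ are
not determined by their Chern classes~\cite{ar}.

The general cancellation theorems for noetherian rings \cite{s81} require the rank to
exceed a Krull dimension, which here grows with the dimension of the space. The closest
results with a fixed bound that we know of are those of Stafford for Weyl algebras
\cite{s78} and of Artamonov for quantum polynomials with multiparameters in general
position \cite{a} (see \cite{b} for a survey of the former). Our algebras are far from
simple and depend on a single parameter. For $C^*$-algebras, modules were classified
over noncommutative tori by Rieffel \cite{r} and over odd quantum spheres by Sheu
\cite{sh}. On the stable level, the $C^*$-algebras of our spaces are $KK$-equivalent to
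the classical ones \cite{nt}, and index pairings on quantum projective spaces were
computed in \cite{dl}. These results rely on completions and do not yield isomorphisms
over coordinate algebras.

Several ingredients have a history. The general position argument of Section~2 is in
the tradition of \cite{ee,s78,s81}. A related conjecture of Stafford, the cyclicity of
torsion modules over Weyl algebras, was recently proved in \cite{amp}; we do not use
it. Our stratification adapts that of Joseph \cite{j}, and the description of its
strata is modelled on the quantum Schubert and double Bruhat cells of \cite{dp,gy}. The
traces combine Soibelman's representations \cite{so} with Demazure's operators
\cite{d}.

Section~1 fixes the notation and states the results we quote. In Section~2 we show
that, for a class of noetherian algebras, all obstructions to cancellation in rank at
least two are located at the classical points, and that a torus action removes them.
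In Section~3 we pave the quantum homogeneous spaces by iterated skew polynomial
algebras, which puts them in this class. In Section~4 we construct the traces, prove
the classification and apply it to Hopf-Galois extensions. The Appendix shows that
cancellation always fails in rank one.

\section{Preliminaries}

Algebras are unital and complex. ``Affine'' means finitely generated, ``noetherian''
means left and right noetherian, and a character is a homomorphism to $\C$. By a
projective module we mean a finitely generated projective left module. If $P$ is such
an $R$-module, then $P^*=\Hom_R(P,R)$ is a right module, and $p\in P$ determines the
right ideal $O(p)=\{\psi(p)\mid\psi\in P^*\}$. We call $p$ {\em unimodular} iff
$O(p)=R$, so that $p$ generates a free direct summand. If $R$ is noetherian and $\fp$
is a completely prime ideal, the rank of $P$ at $\fp$ is the dimension of $D\ot_RP$,
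where $D$ is the division ring of fractions of $R/\fp$. For Krull dimension and other
ring theory we refer to \cite{mr}. A trace is a cyclic $0$-cocycle, and its
Chern-Connes pairing with $P=R^ne$ is $\langle\tr,P\rangle=\sum_j\tr(e_{jj})$.

Let $R\subseteq\tilde R$ be a Hopf-Galois extension for a cosemisimple Hopf algebra
$H'$. It admits a strong connection \cite{ss}. Hence $\tilde R$ is projective over $R$
(not necessarily finitely generated), and the associated modules
$\Hom^{H'}(V,\tilde R)$, $\dim V<\infty$, are projective \cite{dgh}. We have
$\tilde R=\bigoplus_V\Hom^{H'}(V,\tilde R)\ot V$, summed over the simple comodules.
For Galois extensions, cleftness is equivalent to the normal basis property \cite{dt}.
Therefore
\begin{equation}\label{cleft}
R\subseteq\tilde R\text{ is cleft}\iff
\Hom^{H'}(V,\tilde R)\cong R^{\dim V}\text{ for all simple }V .
\end{equation}
We use the following two theorems.

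\begin{theorem}[Goodearl-Letzter, {\cite[II.5.12, II.6.9]{bg}}]\label{gl}
Let a torus act rationally on
$C=\C[x_1][x_2;\sigma_2,\delta_2]\cdots[x_m;\sigma_m,\delta_m]$, with the $x_j$ as
eigenvectors. Assume that for each $j$ some element of the torus acts as $\sigma_j$ on
$x_1,\dots,x_{j-1}$ and multiplies $x_j$ by a scalar which is not a root of unity. Then
$C$ has finitely many invariant prime ideals. If moreover the scalars $\lambda_{jk}$
given by $\sigma_j(x_k)=\lambda_{jk}x_k$, $k<j$, generate a torsion-free group, then
all prime ideals of $C$ are completely prime.
\end{theorem}

\begin{theorem}[Gubeladze, {\cite[Theorem 1.1]{g}}]\label{gub}
If $M$ is a submonoid of an abelian group and $n\ge3$, then the elementary group
$E_n(\C[M])$ acts transitively on the unimodular rows of length~$n$.
\end{theorem}

Fix $0<q<1$ and a simply connected complex simple group $G$, with maximal torus $T$,
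weight lattice $\X$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl
group $W$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $U=U_q(\mathfrak g)$ has
generators $E_i,F_i,K_i^{\pm1}$, with
\[
\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .
\]
The $F_i$ and $K_i^{\pm1}$ generate $U^{\le0}$, and $U_i$ is the copy of
$U_{q_i}(\mathfrak{sl}_2)$ belonging to $\alpha_i$. The Hopf algebra $H=\cO_q(G)$ is
spanned by the coefficients $c_{f,v}(x)=f(xv)$ of finite-dimensional $U$-modules of
type~$1$. It is a $U$-module algebra under $x\act c_{f,v}=c_{f,xv}$. We say that
$c_{f,v}$ has {\em degree} $\mu$ if $f$ is supported on the weight $\mu$, and
{\em weight} $\nu$ if $v$ has weight $\nu$. This bigrading is an action of $T\times T$.
The algebra $H$ is a noetherian domain of finite global dimension
\cite[Theorem 1.9]{gz}. Its Krull dimension is finite, because it has a filtration
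whose associated graded algebra is a factor of a quantum affine space \cite[I.8]{bg}.

For dominant $\lambda$, let $V(\lambda)$ and $V(-\lambda)$ be the simple modules of
highest weight $\lambda$ and lowest weight $-\lambda$. Let $v_{\pm w\lambda}$ be their
extremal vectors and $f_{\pm w\lambda}$ the dual functionals. Put
$V^\pm_\lambda=\{c_{f_{\pm\lambda},v}\mid v\in V(\pm\lambda)\}$. Then
$V^\pm_\lambda V^\pm_{\lambda'}=V^\pm_{\lambda+\lambda'}$ and
$1\in V^+_\lambda V^-_\lambda$. If $v$ has weight $\nu$, and $a\in H$ has degree $\mu$
and weight $\nu'$, the $R$-matrix gives the standard relations \cite[9.1]{j}
\begin{equation}\label{comm}
c_{f_{\pm\lambda},v}\,a-q^{\pm(\nu,\nu')-(\lambda,\mu)}\,a\,c_{f_{\pm\lambda},v}\ \in\
\sum_{v'}(U\act a)\,c_{f_{\pm\lambda},v'} .
\end{equation}
Here $v'$ runs over the images of $v$ under the non-empty monomials in the $F_j$ for
the upper sign, and in the $E_j$ for the lower sign. In particular,
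$V^+_\lambda V^-_{\lambda'}=V^-_{\lambda'}V^+_\lambda$.

Choose a proper subset $\Theta$ of the simple roots. Let $L\subseteq Q$ be the Levi and
the standard parabolic subgroup it defines, and $W^\Theta$ the set of minimal
representatives of $W/W_\Theta$. Put $N=|W^\Theta|$,
$\varrho=\sum_{i\notin\Theta}\omega_i$, and
$\X_\Theta=\bigoplus_{i\notin\Theta}\Z\omega_i$, with dominant part $\X^+_\Theta$. The
algebra
\[
A=\{a\in H\mid a(E_ix)=a(F_ix)=0\text{ for all }x\in U,\ i\in\Theta\}
=\bigoplus_{\mu\in\X_\Theta}A_\mu
\]
is graded by the degree. By \cite[Theorem 4.1]{sto} it is generated by the
$V^\pm_\lambda$, $\lambda\in\X_\Theta^+$. Hence $A_\mu$ is the directed union of the
spaces $V^+_\lambda V^-_{\lambda'}$ with $\lambda,\lambda'\in\X_\Theta^+$ and
$\lambda-\lambda'=\mu$, and the grading is strong.

\begin{definition}\label{spaces}
For a subgroup $\Lambda\subseteq\X_\Theta$ put $B_\Lambda=\bigoplus_{\mu\in\Lambda}A_\mu$.
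We call $B=A_0$ the coordinate algebra of a {\em quantum flag manifold}.
\end{definition}

The algebra $B_\Lambda$ consists of the coinvariants of the cosemisimple quotient
$\cO_q(K)$ of $H$, where $K\subseteq L$ is the common kernel of the characters in
$\Lambda$. We have chosen invariance on one side; the transposition automorphism of $H$
passes to the other. For $\Theta=\emptyset$ and $\Lambda=\X$ we get $H$ itself. Quantum
Stiefel manifolds, odd spheres and lens spaces also have this form. The algebra
$B_\Lambda$ is affine, since $V^+_\varrho V^-_\varrho$ generates $B$ and the grading is
strong. It is a bimodule direct summand of $H$, and $H$ is projective over it on both
sides. So it is a noetherian domain of finite Krull and global dimension
\cite[7.2.8]{mr}. For a projective $B_\Lambda$-module we put
$\rk P=\dim(\C_\varepsilon\ot_{B_\Lambda}P)$, where $\varepsilon$ is the counit.

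\section{Cancellation}

Our first aim is a general position principle for homomorphisms. In this section
auxiliary modules are right modules. Let $\fb$ be an ideal of an arbitrary algebra $R$.
For a noetherian module $M$, put $\dim M=-1$ iff a power of $\fb$ kills $M$. For
$d\ge0$, put $\dim M\le d$ iff, in every descending chain of submodules, all but
finitely many factors have $\dim\le d-1$. This dimension is at most the Krull
dimension, when the latter is non-negative. By the usual induction, the dimension of an
extension is the maximum of the dimensions of its two ends. We use the same notion over
$R[t_1,\dots,t_n]$, with the ideal generated by $\fb$.

Order the monomials in $t_1,\dots,t_n$ lexicographically, for any ordering of the
variables. For a submodule $K$ of $M[t_1,\dots,t_n]$, let $\ini K$ be the submodule
spanned by the leading terms of its elements.

\begin{lem}\label{dim}
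Let $M$ be a noetherian $R$-module with $\dim M<\infty$.
\begin{enumerate}
\item[1)] If $K\subseteq K'\subseteq M[t_1,\dots,t_n]$, then
$\dim K'/K\le\dim(\ini K'/\ini K)$.
\item[2)] $\dim M[t]\le\dim M+1$.
\item[3)] If $C$ is a noetherian $R[t]$-module with $\dim C\le d$, $d\ge0$, then
$\dim C/(t-\lambda)C\le d-1$ for all but finitely many $\lambda\in\C$.
\end{enumerate}
\end{lem}
\bpf
1) By induction, it suffices to treat the case when $\fb^k$ kills $\ini K'/\ini K$. Let
$K''/K$ be the largest submodule of $K'/K$ killed by a power of $\fb$. Suppose that
$m\in K'\setminus K''$, and choose $m$ with the least leading monomial. Modulo $K$,
every element of $m\fb^k$ is zero or has a smaller leading monomial. Thus
$m\fb^k\subseteq K''$, whence $m\in K''$, a contradiction.

2) We use induction on $d=\dim M$, the case $d=-1$ being clear. Let
$K_1\supseteq K_2\supseteq\cdots$ be a chain in $M[t]$. Write
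$\ini K_i=\bigoplus_jM_{ij}t^j$. For fixed $i$ the $M_{ij}$ increase, and they equal
some $M_i$ for large $j$. For almost all $i$ we have $\dim M_i/M_{i+1}\le d-1$. For
such $i$, the part of $\ini K_i/\ini K_{i+1}$ in large degrees is isomorphic to
$(M_i/M_{i+1})[t]$, and so has $\dim\le d$. The quotient by this part is a finite sum
of subquotients of $M$. Now apply 1).

3) The eigenspaces of $t$ are independent submodules, so almost all $t-\lambda$ are
injective. For these, all factors of the chain $(t-\lambda)^jC$ are isomorphic to
$C/(t-\lambda)C$.
\epf

We say that a property holds for {\em generic} $\lambda\in\C^n$ if it holds for almost
all $\lambda_1$, then for almost all $\lambda_2$, and so on. Finitely many generic
properties can be satisfied simultaneously.

\begin{prop}\label{move}
Let $M$ be a noetherian $R$-module of finite Krull dimension, $J$ any $R$-module, and
$\cH\subseteq\Hom_R(J,M)$ a subset. There exist $g_1,\dots,g_m\in\cH$ with the
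following property. Put $J'=\bigcap_i\ker g_i$, and let $\fb$ be an ideal such that
\[
M\fb\subseteq\sum_{h\in\cH}h(J').
\]
Then, for any $h_0,h_1,\dots,h_n\in\Hom_R(J,M)$ such that all $g_i$ occur among
$h_1,\dots,h_n$, and for generic $\lambda\in\C^n$, the cokernel of
$h_0+\sum_i\lambda_ih_i$ is killed by a power of $\fb$.
\end{prop}
\bpf
Let $d\ge0$ bound the Krull dimension of $M$. We choose the $g_i$ in $d+1$ consecutive
blocks. Having chosen $g_1,\dots,g_{i-1}$, put $J_i=\bigcap_{l<i}\ker g_l$. If there is
an $h\in\cH$ such that $h(J_i)$ is not contained in the sum of the modules $L_l$ of the
current block, put $g_i=h$ and $L_i=g_i(J_i)$. Otherwise close the block. Every block
closes because $M$ is noetherian. The sum of the $L_i$ over any one block then contains
$\sum_hh(J')$, and hence $M\fb$. If a block is empty, there is nothing to prove.

Let $K\subseteq M[t_1,\dots,t_n]$ be the image of $J[t_1,\dots,t_n]$ under
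$h_0+\sum_it_ih_i$. Write $z_i$ for the variable multiplying $g_i$. Order the variables
so that $z_1>\dots>z_m$ and all the others are smaller. For $j\in J_i$ with
$g_i(j)\ne0$, the image of $j$ has the leading term $g_i(j)z_i$. Thus
$L_iz_i\subseteq\ini K$. If $\pi_0,\dots,\pi_d$ denote the products of the variables in
the respective blocks, we get $M\fb\,\pi_k\subseteq\ini K$ for all $k$.

The $\pi_k$ involve disjoint sets of variables. So
$\C[t_1,\dots,t_n]/(\pi_0,\dots,\pi_d)$ has a finite filtration whose factors are
polynomial rings in $n-d-1$ of the variables. By Lemma~\ref{dim},
\[
\dim M[t_1,\dots,t_n]/K\le\dim M[t_1,\dots,t_n]/\ini K\le d+(n-d-1)=n-1 .
\]
Specialising the $n$ variables one after another, we reach a module of dimension $-1$
by part 3) of the lemma.
\epf

The next proposition allows us to shorten any unimodular element whose last coordinate
vanishes at the classical points.

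\begin{prop}\label{short}
Let $R$ be a noetherian algebra of finite Krull dimension whose prime ideals are
completely prime. Let $P$ be a projective module of rank at least two at every prime,
and let $(p,c)\in P\oplus R$ be unimodular. Assume that $c$ lies in every prime $\fp$
for which $R/\fp$ satisfies a polynomial identity. Then $p+cP$ contains a unimodular
element.
\end{prop}
\bpf
Unimodularity of $(p,c)$ means that $O(p)+cR=R$. This is preserved when $p$ is replaced
by an element of $p+cP$. By noetherian induction, we assume the claim for all proper
factors of $R$. Given an ideal $\fa\ne0$, we can then arrange that $O(p)+\fa=R$. This
gives $O(p)+c\fa=R$, so that we may replace $c$ by an element of $c\fa$. If $R$ is not
prime, two such replacements make $c=0$, and we are done.

So let $R$ be a domain. Since $P$ has rank at least two, there are non-zero
$\varphi\in P^*$ and $p'\in P$ with $\varphi(p')=0$. By the above we may assume that
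$c\in\varphi(P)R\cap R\,O(p')$. Call a prime $\fp$ {\em relevant} if $c\notin\fp$. A
relevant prime contains neither $\varphi(P)$ nor $O(p')$, and its factor satisfies no
polynomial identity.

\medskip\noindent{\it Step 1: we can arrange that $a=\varphi(p)$ lies in no relevant
prime.} We apply Proposition~\ref{move} over the algebra $R^{op}\ot R$. Take $M=R$,
$J=R^{op}\ot R$, and $\cH=\{h_x\mid x\in c\varphi(P)\}$, where $h_x(r\ot r')=rxr'$. The
resulting bimodule $J/J'$ embeds in $R^m$. Hence it is generated, as a right
$R$-module, by a finite number $\gamma$ of elements.

We claim that the ideal $\mathfrak d=\sum_xh_x(J')$ lies in no relevant prime $\fp$.
Let $D$ be the division ring of fractions of $R/\fp$, and $Z$ its centre. As $R/\fp$
satisfies no polynomial identity, there are $r_0,\dots,r_\gamma\in R$ whose images are
linearly independent over $Z$. For $b\in\varphi(P)\setminus\fp$, the images of the
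elements $x_i=cr_ib\in c\varphi(P)$ are also independent. Consider the right $D$-span
of the image of $(h_{x_0},\dots,h_{x_\gamma}):J\to D^{\gamma+1}$. It is stable under
left multiplication by $R/\fp$. Being finite-dimensional, it is stable under left
multiplication by $D$. A proper $D$-subbimodule of $D^{\gamma+1}$ is annihilated by a
non-zero linear form with coefficients in $Z$, so our span is all of $D^{\gamma+1}$.
But if $\mathfrak d\subseteq\fp$, the map factors through $J/J'$, and the span has
dimension at most $\gamma$. This proves the claim.

It follows that $\mathfrak d\supseteq(RcR)^k$ for some $k$. Proposition~\ref{move},
with $\fb=R^{op}\ot(RcR)^k$ and $h_0=h_{\varphi(p)}$, gives $y\in P$ such that the
ideal generated by $\varphi(p+cy)$ contains a power of $RcR$. Replace $p$ by $p+cy$.

\medskip\noindent{\it Step 2.} For $f\in R$ put $p_f=p+cfp'$ and $N_f=R/O(p_f)$. The
module $N_f$ is generated by the class of $c$, and $a=\varphi(p_f)\in O(p_f)$. We look
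for an $f$ with $N_f=0$. Say that a property of $N_f$ holds {\em eventually} if there
is a finite set $F\subseteq R$ such that, for every list $f_1,\dots,f_n$ containing
$F$, the property holds for $f=\sum_i\lambda_if_i$ with $\lambda$ generic. If two
properties hold eventually, so does their conjunction.

We claim that for each prime $\fp$ there is an ideal $\fb\supsetneq\fp$ such that,
eventually, a power of $\fb$ kills $N_f/N_f\fp$. If $c\in\fp$, then $N_f=N_f\fp$ and we
take $\fb=R$. Otherwise put $R'=R/\fp$ and
\[
M=(cR'+aR')/aR',\qquad J=\{\psi\in P^*\mid\psi(p)\in cR+\fp\}.
\]
Define $h_0,h_f:J\to M$ by $h_0(\psi)=\psi(p)$ and $h_f(\psi)=cf\psi(p')$. Then
$N_f/N_f\fp$ is a factor of the cokernel of $h_0+h_f$. Apply Proposition~\ref{move} to
$\cH=\{h_f\mid f\in R\}$. The module $P^*/J'$ embeds in $R'/cR'\oplus(R'/aR')^m$, which
is torsion over the Ore domain $R'$ by Step~1. Since $O(p')\not\subseteq\fp$, there is
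therefore a $\psi\in J'$ with $s=\psi(p')\notin\fp$. Now $\sum_fh_f(J')$ contains the
image of $cRsR$, which is $M\fb$ for $\fb=RsR+\fp$. The claim follows.

Call an ideal $\fa$ {\em good} if eventually $N_f=N_f\fa$. The ideal $R$ is good. So is
any ideal containing a product of two good ideals. Hence an ideal maximal among those
which are not good would be a prime $\fp$. The ideal $\fb$ of the claim would then be
good. Thus, eventually, $N_f/N_f\fp$ would be equal to its product with $\fb$ and
killed by a power of $\fb$, hence zero. This contradicts the choice of $\fp$. So the
zero ideal is good, and $N_f=0$ for some $f$.
\epf

It remains to deal with the classical points.

\begin{lem}\label{toric}
Let $\bar R$ be the coordinate ring of an affine variety, possibly reducible, on which
a torus acts with finitely many orbits. For $n\ge3$, the group $E_n(\bar R)$ acts
transitively on the unimodular rows of length $n$. Consequently, stably free
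$\bar R$-modules of rank at least two are free.
\end{lem}
\bpf
We use induction on the number of orbits. An orbit $\Omega$ of maximal dimension is
open. Let $\fa$ be the ideal of its complement. Elementary matrices lift from
$\bar R/\fa$, so we need only consider rows $v$ congruent to $(1,0,\dots,0)$ modulo
$\fa$. Restriction embeds $\fa$ equivariantly in $\C[\Omega]$, which is the group
algebra of a lattice. Hence the image is spanned by a subsemigroup of this lattice.

If the image contains $1$, then $\fa$ is a monoid algebra and
$\bar R=\fa\times\bar R/\fa$. Theorem~\ref{gub} applies to the first factor. Otherwise
$\C+\fa$ is a monoid algebra. Write $v_1=1-\alpha$ with $\alpha\in\fa$, and
$\sum_iv_iw_i=1$. Then $1=v_1+\sum_iv_iw_i\alpha$, so $v$ is unimodular over $\C+\fa$.
Theorem~\ref{gub} applies again.
\epf

\begin{theorem}\label{abs}
Let $R$ be an affine noetherian algebra of finite Krull dimension whose prime ideals
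are completely prime. Let $I$ be the intersection of the kernels of its characters.
Assume that a torus acts rationally on $R/I$ with finitely many orbits of characters.
Let $P$ be a projective module having the same rank $n\ge2$ at all primes, and such
that $P/IP$ is stably free. Then $P$ has a free summand of rank one, and every module
stably isomorphic to $P$ is isomorphic to $P$.
\end{theorem}
\bpf
If $R/\fp$ satisfies a polynomial identity, then $\fp$ is an intersection of maximal
ideals of finite codimension \cite[13.10.3]{mr}. These are completely prime, so they
are kernels of characters, and $I\subseteq\fp$. Thus Proposition~\ref{short} applies to
all $c\in I$.

By Lemma~\ref{toric}, $P/IP\cong(R/I)^n$. Lifting a basis vector gives a unimodular
pair $(p,c)$ with $c\in I$. So $P$ has a unimodular element.

Now take any unimodular $(p,c)\in P\oplus R$. The group $E_{n+1}(R/I)$ is generated by
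the elementary matrices in the last row and column. These lift to the automorphisms
\[
(p,c)\mapsto(p+cy,c),\qquad(p,c)\mapsto(p,c+\psi(p)),\qquad y\in P,\ \psi\in P^*.
\]
By Lemma~\ref{toric} such automorphisms allow us to achieve $c\in I$. By
Proposition~\ref{short} they then make $p$ unimodular, and two more steps lead to
$(p,1)$ and $(0,1)$. Hence $P'\oplus R\cong P\oplus R$ implies $P'\cong P$. The same
applies to $P\oplus R^j$ for all $j$.
\epf

\section{Quantum Schubert cells}

We now verify the ring-theoretic hypotheses of Theorem~\ref{abs} for $B_\Lambda$. Let
$\cP_i$ be the Hopf subalgebra generated by $U^{\le0}$ and $E_i$. For $u\in W^\Theta$
with a reduced expression $u=s_{i_l}\cdots s_{i_1}$, put
\[
U_u=U^{\le0}\cP_{i_1}\cdots\cP_{i_l},\qquad I_u=\{a\in H\mid a(U_u)=0\}.
\]
As $U_u$ is a subcoalgebra, $I_u$ is an ideal. It is bigraded, and stable under the
action of $U^{\le0}$ and of $\cP_{i_l}$. For a subalgebra $\cA\subseteq H$, we
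abbreviate $\cA/(I_u\cap\cA)$ to $\cA/I_u$. Write $v\prec u$ iff $v\varrho-u\varrho$ is
a non-empty sum of positive roots.

For $\lambda\in\X_\Theta^+$, the space $f_\lambda U_u$ is the Demazure module
$f_{u\lambda}U^{\le0}$ in the right $U$-module $V(\lambda)^*$ \cite{k}. Its annihilator
is $I_u\cap V^+_\lambda$. Next,
$(f_\lambda\ot f_{-\lambda'})U^{\le0}=f_\lambda\ot V(-\lambda')^*$. Also
$(Z\ot V^*)\cP_i=Z\cP_i\ot V^*$ for any module $V^*$ and any subspace $Z$ of a module,
because the antipode of $\cP_i$ is bijective. Hence
\begin{equation}\label{dem}
I_u\cap V^+_\lambda V^-_{\lambda'}=(I_u\cap V^+_\lambda)\,V^-_{\lambda'} .
\end{equation}
In particular, $I_u\cap A$ does not depend on the reduced expression, and it vanishes
for the longest $u\in W^\Theta$.

Put $c_{u,\lambda}=c_{f_\lambda,v_{u\lambda}}$ and $c_u=c_{u,\varrho}$. Then
$c_{u,\lambda}c_{u,\lambda'}$ is a non-zero multiple of $c_{u,\lambda+\lambda'}$. All
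weights of $V^+_\lambda$ modulo $I_u$ are at least $u\lambda$. So
$c_{u,\lambda}\notin I_u$ and $F_j\act c_{u,\lambda}\in I_u$ for all $j$. By
(\ref{comm}),
\begin{equation}\label{normal}
c_{u,\lambda}\,a\equiv q^{(u\lambda,\nu)-(\lambda,\mu)}\,a\,c_{u,\lambda}\pmod{I_u}
\end{equation}
for $a\in H$ of degree $\mu$ and weight $\nu$.

\begin{lem}\label{strat}
The ideal $(I_u\cap A)+c_uA$ of $A$ contains a product, possibly empty, of ideals
$I_v\cap A$ with $v\prec u$.
\end{lem}
\bpf
Let $\fq$ be a prime of $A$. For $\lambda\in\X_\Theta^+$, let $\fa_\lambda$ be the
largest $U^{\le0}$-submodule of $V^+_\lambda$ contained in $\fq$. It is proper because
$1\in V^+_\lambda V^-_\lambda$. Hence there is a weight vector
$c\in V^+_\lambda\setminus\fa_\lambda$ with $F_j\act c\in\fa_\lambda$ for all $j$. Any
such $c$ lies outside $\fq$ by maximality. By (\ref{comm}) it is normal, and so
regular, modulo $\fq$.

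Take two such vectors $c,c'$, of degrees $\lambda,\lambda'$ and weights $\nu,\nu'$.
Relation (\ref{comm}) gives both $cc'\equiv q^kc'c$ and $c'c\equiv q^kcc'$ modulo
$\fq$, with $k=(\nu,\nu')-(\lambda,\lambda')$. Thus $k=0$. For $c=c'$ and
$\lambda=\varrho$, this says that $\nu=v\varrho$ with $v\in W^\Theta$. For arbitrary
$c'$ it then says that $(\varrho,\lambda'-v^{-1}\nu')=0$. So $v^{-1}\nu'$ is a weight
of the Levi submodule generated by $v_{\lambda'}$. This submodule is one-dimensional,
whence $\nu'=v\lambda'$. Dually, the annihilator of $\fa_{\lambda'}$ is generated by
$f_{v\lambda'}$ under $U^{\le0}$. That is, $\fa_{\lambda'}=I_v\cap V^+_{\lambda'}$. By
(\ref{dem}) we conclude that $I_v\cap A\subseteq\fq$, while $c_v\notin\fq$.

If $\fq$ contains $(I_u\cap A)+c_uA$, then $c_v\notin I_u$ and $v\ne u$, so
$v\prec u$. Finally, an ideal of the noetherian algebra $A$ contains a product of
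primes containing it.
\epf

By (\ref{normal}) we can form the Ore localisation $\cC_u=(A/I_u)[c_u^{-1}]$, which is
non-zero. Let $C_u$ be its part of degree zero, and $\cC_{u,\Lambda}$ its part with
degrees in $\Lambda$. We call a weight-graded algebra a {\em tower} if it has the form
$\C[x_1][x_2;\sigma_2,\delta_2]\cdots[x_m;\sigma_m,\delta_m]$, $m\ge0$, subject to two
conditions. First, each $x_j$ is homogeneous, of some weight $\nu_j$. Secondly,
$\sigma_j$ multiplies the weight $\nu$ by $q^{(\beta_j,\nu)}$, for some $\beta_j\in\X$
with $(\beta_j,\nu_j)\ne0$.

\begin{prop}\label{tower}
For every $u\in W^\Theta$, the algebra $C_u$ is a tower.
\end{prop}
\bpf
Let $\cA\subseteq A$ be any $U$-stable subalgebra, graded by the degree, which contains
$V^+_\varrho$. Define $\cC_u(\cA)$ and $C_u(\cA)$ as we did for $A$. Let $u=s_iu'$ with
$u'$ shorter. Then $u'\in W^\Theta$, $U_u=U_{u'}\cP_i$, and
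$n=\langle u'\varrho,\alpha_i^\vee\rangle>0$. We first show that if $C_{u'}(\cA)$ is a
tower, then so is $C_u(\cA)$. We drop the index $i$ from $E,F,K$ and omit the symbol
$\act$.

The algebra $U_i$ acts on $\cA/I_u$, and $Fc_u=0$. So $F$ extends to a locally
nilpotent operator on $\cC=\cC_u(\cA)$ satisfying $F(ab)=F(a)K^{-1}(b)+aF(b)$. Since
$FEc_u$ is a non-zero multiple of $c_u$, a suitable multiple $x$ of $(Ec_u)c_u^{-1}$
satisfies $Fx=1$. It has degree zero and weight $\alpha_i$. For $a$ in the kernel
$\cC^F$ of $F$ we have
\[
F(ax^k)=(1+q_i^{-2}+\dots+q_i^{-2(k-1)})\,ax^{k-1},\qquad F\big(xa-K^{-1}(a)x\big)=0 .
\]
The first formula and local nilpotence give $\cC=\bigoplus_{k\ge0}\cC^Fx^k$. By the
second,
\begin{equation}\label{ore}
\cC=\cC^F[x;K^{-1},\delta],\qquad K^{-1}(x)=q_i^{-2}x .
\end{equation}

Next we identify $\cC^F$. An element $a\in(\cA/I_u)^F$ of weight $\nu$ is a lowest
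weight vector for $U_i$. Put $m=-\langle\nu,\alpha_i^\vee\rangle$ and
\[
\theta(a)=E^{(m)}a\bmod I_{u'},
\]
where $E^{(m)}$ is the divided power. The map $\theta$ preserves degrees and changes
weights by $s_i$. It is multiplicative, because for two such vectors
\[
E^{(m+m')}(ab)=q_i^{mm'}(E^{(m)}K^{m'}a)(E^{(m')}b)=(E^{(m)}a)(E^{(m')}b).
\]
It sends $c_u$ to a non-zero multiple of $c_{u'}$.

The map $\theta$ is injective. Indeed, $U_ia$ is spanned by the $F^kE^{(m)}a$, and
$I_{u'}$ is $F$-stable. So if $\theta(a)=0$, then $a$ vanishes on $U_{u'}U_i=U_u$.

To study the image, let $b\in\cA$ be a weight vector, and choose $k$ with $E^jb=0$ for
$j>kn$. The element $z=c_{u'}^k$ is a highest weight vector for $U_i$, of weight $kn$.
For $1\le j\le kn$, the vector $EF^jz$ is a non-zero multiple of $F^{j-1}z$. So we can
recursively find scalars $\gamma_j$ such that
\[
b'=zb+\sum_{j=1}^{kn}\gamma_j\,(F^jz)(E^jb)
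\]
is killed by $E$. Being a highest weight vector or zero, $b'$ has its class in the
image of $\theta$. Moreover $b'\equiv zb$ modulo $I_{u'}$, since $Fz\in I_{u'}$. Hence
$\theta$ extends to an isomorphism $\cC^F\to\cC_{u'}(\cA)$. Taking the degree zero part
of (\ref{ore}) completes the inductive step.

For $\cA^+=\bigoplus_kV^+_{k\varrho}$ we have $C_1(\cA^+)=\C$, where $1\in W$ is the
identity. So all $C_u(\cA^+)$ are towers. For the longest $u$, this says that we obtain
a tower by inverting the lowest weight vector of $V^+_\varrho$ in $\cA^+$ and taking
the part of degree zero.

It remains to start the induction for $A$. Put $d=c_{f_{-\varrho},v_{-\varrho}}$. The
elements $c_1$ and $d$ restrict to mutually inverse characters of $U^{\le0}$. Modulo
$I_1$, the space $V^+_{k\varrho}$ is spanned by $c_1^k$, whereas
$I_1\cap V^-_{k\varrho}=0$. Therefore $C_1$ is the degree zero part of $\cA^-[d^{-1}]$,
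where $\cA^-=\bigoplus_kV^-_{k\varrho}$. Now $\cA^-$ is the factor of the tensor
algebra of $V(-\varrho)=V(-w_0\varrho)$ by the sum of all non-Cartan components, where
$w_0$ is the longest element of $W$. So it is isomorphic, as a $U$-module algebra, to
the algebra $\cA^+$ of the weight $-w_0\varrho$. Under this isomorphism $d$ becomes the
lowest weight vector. Hence $C_1$ is a tower by the previous paragraph.
\epf

Every $c_{u,\lambda}$ divides a power of $c_u$, and so is a unit of $\cC_u$. These units
commute by (\ref{normal}). Choose Laurent monomials $y_1,\dots,y_r$ in them whose
degrees form a basis of $\Lambda$. Then
\[
\cC_{u,\Lambda}=C_u[y_1^{\pm1};\tau_1]\cdots[y_r^{\pm1};\tau_r],
\]
where $\tau_j$ is given on $C_u$ by (\ref{normal}) and fixes the $y_k$. The algebra
obtained by not inverting the $y_j$ satisfies all hypotheses of Theorem~\ref{gl} for
$T\times T$. Indeed, the weight torus realises the automorphisms on $C_u$, the degree
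torus rescales the $y_j$ arbitrarily, and all $\lambda_{jk}$ are positive reals. Thus
all primes of $\cC_{u,\Lambda}$ are completely prime, and only finitely many are
invariant.

Giving the generators of a tower rapidly increasing degrees, we get a filtration whose
associated graded algebra is a quantum affine space. So finitely generated modules over
a tower, or over $\cC_{u,\Lambda}$, have finite resolutions by free modules of finite
rank. For weight-graded modules the resolutions can be chosen graded.

\begin{corollary}\label{spec}
Every prime ideal of $B_\Lambda$ is the inverse image of a prime ideal of some
$\cC_{u,\Lambda}$. Hence it is completely prime, and $T\times T$ has finitely many
orbits on the characters of $B_\Lambda$.
\end{corollary}
\bpf
Given a prime $\fp$, choose a $\prec$-minimal $u$ with $I_u\cap B_\Lambda\subseteq\fp$.
By Lemma~\ref{strat}, the ideal $\fz=((I_u\cap A)+c_uA)\cap B_\Lambda$ is not contained
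in $\fp$. Let $\phi:B_\Lambda\to\cC=\cC_{u,\Lambda}$ be the natural map. If
$\phi(b)=0$, then $b\fz^k\subseteq I_u$ for some $k$, so $b\in\fp$. For each $y\in\cC$,
both $\phi(\fz)^ky$ and $y\phi(\fz)^k$ lie in $\phi(B_\Lambda)$ for large $k$.
Therefore $\phi(b)\in\cC\phi(\fp)\cC$ implies $\fz^kb\fz^k\subseteq\fp$ for large $k$,
whence $b\in\fp$. So $\cC$ has ideals with inverse image $\fp$, and a maximal one $\fq$
is prime.

If $\fp$ is invariant, it is also the inverse image of the intersection of all
translates of $\fq$. This intersection is an invariant prime \cite[II.2.9]{bg}. Hence
$B_\Lambda$ has finitely many invariant primes. Distinct orbits of characters have
distinct closures, and each closure defines such a prime.
\epf

As $B_\Lambda$ is noetherian of finite global dimension, every finitely generated
module has a class in $K_0(B_\Lambda)$. Let $K_0^T(B)$ be the Grothendieck group of
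weight-graded projective $B$-modules. It is a $\Z[\X]$-module by shifts of the grading.

\begin{corollary}\label{gen}
The $N$ classes $[B_\Lambda/I_u]$, $u\in W^\Theta$, generate $K_0(B_\Lambda)$. In
particular, $K_0(B)\to K_0(B_\Lambda)$ is onto. The classes $[B/I_u]$ also generate
$K_0^T(B)$ over $\Z[\X]$.
\end{corollary}
\bpf
By strong grading, $B_\Lambda$-modules are the same as $A$-modules graded by
$\X_\Theta/\Lambda$. Let $\mathcal G_u\subseteq K_0(B_\Lambda)$ be generated by the
finitely generated modules killed by $I_u\cap A$. Inverting $c_u$ is a quotient functor
from these modules onto the finitely generated $\cC_{u,\Lambda}$-modules. The
Grothendieck group of the latter is generated by the image of $B_\Lambda/I_u$. By
Lemma~\ref{strat}, a module in the kernel has a finite filtration whose factors are
killed by ideals $I_v\cap A$ with $v\prec u$. Thus the localisation sequence gives
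\[
\mathcal G_u\subseteq\Z\,[B_\Lambda/I_u]+\sum_{v\prec u}\mathcal G_v .
\]
The first claim follows by induction. The second holds because $B_\Lambda$ is flat over
$B$ and $B_\Lambda\ot_BB/I_u=B_\Lambda/I_u$. The third is proved in the same way as the
first, with all modules graded by weights.
\epf

\section{Chern-Connes pairing for quantum flag manifolds}

We construct the traces as values at $1\in T$ of families of twisted traces. Let
$t^\mu$, $\mu\in\X$, be the characters of $T$. Denote by $\cO\subseteq\C(T)$ the ring of
rational functions regular on the maximal compact subgroup $T_c$. The Demazure
operators
\[
\mathfrak D_if=\frac{f}{1-t^{\alpha_i}}+\frac{s_if}{1-t^{-\alpha_i}}
\]
preserve $\Z[\X]$ and $\C[\X]$. They also preserve $\cO$, whose elements can be written
with $W$-invariant denominators not vanishing on $T_c$.

\begin{definition}
An {\em equivariant trace} is a linear map $\tau:B\to\C(T)$ which vanishes on non-zero
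weights and satisfies $\tau(bb')=t^\nu\tau(b'b)$ for $b$ of weight $\nu$.
\end{definition}

The counit is an example. To produce others, restrict $H$ to $U_i$. This maps $H$ to
$\cO_{q_i}(SL_2)$, with its standard generators $c_{\pm\pm}$. Compose with the
representation on the space with the basis $\xi_0,\xi_1,\dots$ given by
\[
c_{++}\xi_k=(1-q_i^{2k})\xi_{k-1},\quad c_{--}\xi_k=\xi_{k+1},\quad
c_{+-}\xi_k=q_i^k\xi_k,\quad c_{-+}\xi_k=-q_i^{k+1}\xi_k .
\]
Call the result $\pi_i$, and give $\xi_k$ the weight $-k\alpha_i$. If $h$ has degree
$\mu$ and weight $\nu$, then $\pi_i(h)$ changes weights by $\nu-s_i\mu$. The diagonal
entries of $\pi_i(h)$ are polynomials in $q_i^k$. Hence
$\chi_i(h)=\sum_kt^{-k\alpha_i}\pi_i(h)_{kk}$ is a linear combination of the functions
$1/(1-q_i^mt^{-\alpha_i})$, $m\ge0$. It satisfies
\begin{equation}\label{cyc}
\chi_i(hh')=t^{\nu-s_i\mu}\chi_i(h'h).
\end{equation}
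If $\mu=\nu=0$, the restriction of $h$ is a polynomial in $c_{+-}c_{-+}$ with the
constant term $\varepsilon(h)$. So in this case
\begin{equation}\label{pole}
\chi_i(h)-\frac{\varepsilon(h)}{1-t^{-\alpha_i}}\in\cO .
\end{equation}
Since $\Delta B\subseteq B\ot H$, we can define, for an equivariant trace $\tau$,
\[
(\Sigma_i\tau)(b)=s_i\big(\tau(b_{(1)})\big)\,\chi_i(b_{(2)}),\qquad
\partial_i\tau=\Sigma_i\tau+\frac{\tau}{1-t^{\alpha_i}} .
\]
The weight of $b_{(1)}$ is the degree of $b_{(2)}$. Hence, by (\ref{cyc}), both maps
are equivariant traces. If $\tau$ takes values in $\cO$, then (\ref{pole}) shows that
$(\partial_i\tau)(b)-\mathfrak D_i(\tau(b))\in\cO$. So $\partial_i\tau$ takes values in
$\cO$ as well. For each $u\in W^\Theta$ fix a reduced expression
$u=s_{i_l}\cdots s_{i_1}$, and put
\[
\tau_u=\partial_{i_l}\cdots\partial_{i_1}\varepsilon,\qquad
\tr_u(b)=\tau_u(b)\big|_{t=1},\qquad
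\Ch(P)=\big(\langle\tr_u,P\rangle\big)_{u\in W^\Theta}.
\]
Each $\tr_u$ is an ordinary trace on $B$, and $\langle\tr_1,P\rangle=\rk P$.

A graded projective module is given by an idempotent $e$ whose entries $e_{jk}$ have
weights $\nu_k-\nu_j$, for some $\nu_j\in\X$. The formula
$\langle\tau,e\rangle=\sum_jt^{\nu_j}\tau(e_{jj})$ defines a $\Z[\X]$-linear map on
$K_0^T(B)$.

The associated modules of the extension $B\subseteq H$ are graded. Indeed, let $Y$ be a
finite-dimensional $U_q(\mathfrak l)$-module with weights in $\X$. Write it as the image
of a $U_q(\mathfrak l)$-linear idempotent $\Pi$ on a $U$-module $V$. Let
$\mathbf c=(c_{jk})$ be the matrix of coefficients of $V$ in a basis with weights
$\nu_j$. Then
\[
e_Y=S(\mathbf c)\,\Pi\,\mathbf c
\]
is a graded idempotent over $B$. It defines the associated module $\Gamma_Y$ (with
fibre $Y$ or its dual, depending on conventions). Over $H$ it is conjugate to $\Pi$, so
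$H\ot_B\Gamma_Y$ is free of rank $\dim Y$. Let $\mathcal E_Y=G\times_QY$ be the
classical bundle with the same character $\ch Y$, and let $\Omega_u\subseteq G/Q$ be
the Schubert variety of $u$.

\begin{prop}\label{k0}
We have $\langle\tr_u,\Gamma_Y\rangle=\chi(\Omega_u,\mathcal E_Y)$. The map
$\Ch:K_0(B)\to\Z^N$ is well defined and bijective, and the $\Gamma_Y$ generate
$K_0(B)$.
\end{prop}
\bpf
Put $e=e_Y$. Then $\langle\varepsilon,e\rangle=\ch Y$ and
$\Delta e_{jk}=\sum_{a,b}e_{ab}\ot S(c_{ja})c_{bk}$. By (\ref{cyc}),
\[
\sum_jt^{\nu_j}\chi_i\big(S(c_{ja})c_{bj}\big)
=t^{s_i\nu_b}\sum_j\chi_i\big(c_{bj}S(c_{ja})\big)
=\frac{\delta_{ab}\,t^{s_i\nu_b}}{1-t^{-\alpha_i}} .
\]
Therefore
\begin{equation}\label{rec}
\langle\Sigma_i\tau,e_Y\rangle=\frac{s_i\langle\tau,e_Y\rangle}{1-t^{-\alpha_i}},\qquad
\langle\tau_u,e_Y\rangle=\mathfrak D_{i_l}\cdots\mathfrak D_{i_1}\ch Y .
\end{equation}
Demazure's character formula \cite{d} now gives the first claim. The classes of the
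$\mathcal E_Y$ generate $K_0(G/Q)$ \cite{p}, and the Euler characteristics over the
$\Omega_u$ identify $K_0(G/Q)$ with $\Z^N$ \cite[Section 3.4]{br}. Thus the vectors
$\Ch(\Gamma_Y)$ generate $\Z^N$. By Corollary~\ref{gen}, $K_0(B)$ is generated by $N$
classes of graded modules. So it remains to prove that $\langle\tau_u,e\rangle$ lies in
$\Z[\X]$ for every graded idempotent $e$. For then $\Ch$ maps a group with $N$
generators onto $\Z^N$, and must be bijective.

Let $\cO'$ be the ring obtained from $\C[\X]$ by inverting all $1-q^mt^{-\beta}$, where
$m\ge0$ and $\beta$ is a positive root. We expand its elements as series in the
$t^{-\beta}$. For $v=s_{j_k}\cdots s_{j_1}\in W^\Theta$, reduced, put
$\varepsilon_v=\Sigma_{j_k}\cdots\Sigma_{j_1}\varepsilon$. The roots
$\beta_r=s_{j_k}\cdots s_{j_{r+1}}\alpha_{j_r}$ are positive, so $\varepsilon_v$ takes
values in $\cO'$. Consider the representation $\pi_{j_1}\ot\cdots\ot\pi_{j_k}$ of $B$,
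and give $\xi_{n_1}\ot\cdots\ot\xi_{n_k}$ the weight $-\sum_rn_r\beta_r$. It is a graded
module with finite-dimensional weight spaces. The expansion of
$\langle\varepsilon_v,e\rangle$ is the formal character of the image of $e$ in this
representation. Hence it has integer coefficients.

By (\ref{rec}), $\langle\varepsilon_v,e_Y\rangle=v(\ch Y)/\prod_r(1-t^{-\beta_r})$.
Expand the Demazure operators in (\ref{rec}) and use the $W_\Theta$-invariance of
$\ch Y$. This gives elements $a_{uv}$ of $\Z[\X][(1-t^{-\beta})^{-1}\mid\beta>0]$ such
that
\begin{equation}\label{loc}
\langle\tau_u,e\rangle=\sum_{v\in W^\Theta}a_{uv}\,\langle\varepsilon_v,e\rangle
\end{equation}
for all $e=e_Y$. The vectors $(\langle\tau_u,e_Y\rangle)_u$ have rank $N$, since they do
so at $t=1$. The module $K_0^T(B)$ has $N$ generators. So the $e_Y$ span it over the
field of fractions of $\Z[\X]$, and (\ref{loc}) holds for every graded $e$.

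Thus $f=\langle\tau_u,e\rangle$ lies in $\cO'$ and has an expansion with integer
coefficients. It also lies in $\cO$. Each irreducible factor of $1-t^{-\beta}$ vanishes
somewhere on $T_c$, so $f$ can be written using only denominators with $m>0$. Its
expansion therefore converges absolutely on $T_c$. Having integer coefficients, it is
finite.
\epf

We are ready to prove the main results.

\begin{theorem}\label{main}
Let $R=B_\Lambda$ be any of the algebras of Definition~\ref{spaces}.
\begin{enumerate}
\item[1)] Every projective $R$-module of rank $n\ge1$ is the direct sum of $R^{n-1}$
and a projective module of rank one.
\item[2)] Stably isomorphic projective $R$-modules of rank at least two are isomorphic.
\end{enumerate}
\end{theorem}
\bpf
By Section~1 and Corollary~\ref{spec}, $R$ satisfies the hypotheses of
Theorem~\ref{abs}. We check those on a projective module $P$. By Corollary~\ref{gen}
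and Proposition~\ref{k0}, the modules $R\ot_B\Gamma_Y$ generate $K_0(R)$. In
particular, $H\ot_RP$ is stably free of rank $\rk P$.

The module $\cC_{u,\Lambda}\ot_RP$ is stably free, say of rank $r$. Extending scalars to
the non-zero noetherian algebra $(H/I_u)[c_u^{-1}]$, we find that $r=\rk P$. By
Corollary~\ref{spec}, $P$ has rank $\rk P$ at every prime of $R$.

Let $\bar B$ and $\bar R$ be the factors of $B$ and $R$ by the intersections of the
kernels of their characters. The weight torus has finitely many orbits on the
characters of $B$. So the weight zero part of $\bar B$ is a finite product of copies of
$\C$. Thus $\bar B$ is a finite product of graded algebras with weight zero part $\C$.
Each factor has a unique maximal graded ideal, and all non-zero homogeneous elements
are invertible modulo this ideal. By the graded Nakayama lemma, graded projective
modules over each factor are free. As the rank is constant, $\bar B\ot_B\Gamma_Y$ is
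free. The map $B\to\bar R$ factors through $\bar B$, so $\bar R\ot_RP$ is stably free.

Both claims now follow from Theorem~\ref{abs}, the first by induction on $n$.
\epf

\begin{theorem}\label{flag}
Let $B$ be the coordinate algebra of a quantum flag manifold with $N$ Schubert cells,
and let $n\ge2$. The Chern-Connes pairing
\[
P\longmapsto\big(\langle\tr_u,P\rangle\big)_{u\in W^\Theta\setminus\{1\}}
\]
is a bijection from the set of isomorphism classes of projective $B$-modules of rank
$n$ onto $\Z^{N-1}$.
\end{theorem}
\bpf
Injectivity follows from Proposition~\ref{k0} and part 2) of Theorem~\ref{main}. By the
same proposition, any integer vector with the first entry $n$ equals
$\Ch([P]-[B^m])$ for some $P$ of rank $n+m$. By part 1) of the theorem, we can split
$B^m$ off $P$.
\epf

\begin{corollary}\label{serre}
Every projective $\cO_q(G)$-module of rank at least two is free.
\end{corollary}
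\bpf
Take $\Theta=\emptyset$ and $\Lambda=\X$. The free modules $H\ot_B\Gamma_Y$ generate
$K_0(H)$. So all projective modules are stably free, and Theorem~\ref{main} applies.
\epf

For the trivial module $Y$ we get $\Ch(B)=(1,\dots,1)$. The next corollary is a
converse to the use of the pairing as a test of non-cleftness.

\begin{corollary}
Let $B$ be the coordinate algebra of a quantum flag manifold. Let $H'$ be a cosemisimple
Hopf algebra with no group-like element other than $1$, such as $\cO_p(G')$ with $G'$
semisimple and $0<p\le1$. An $H'$-Galois extension $B\subseteq\tilde B$ is cleft if and
only if
\[
\langle\tr_u,\Hom^{H'}(V,\tilde B)\rangle=\dim V
\]
for all $u\in W^\Theta$ and all simple comodules $V$.
\end{corollary}
\bpf
The trivial comodule gives $B$, and all other simple comodules have dimension at least
two. Combine (\ref{cleft}) with Theorem~\ref{flag}.
\epf

\begin{example}{\it (Associated modules.)~}\em
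For the standard Podle\'s sphere we obtain the two traces $\varepsilon$ and
$b\mapsto\varepsilon(b)+\operatorname{Tr}(\pi(b)-\varepsilon(b))$, where $\pi$ is the
representation defined above. They span the same space as the traces of \cite{mnw} used
in \cite{h}. Theorem~\ref{flag} gives $A_\mu\oplus A_{\mu'}\cong A_{\mu+\mu'}\oplus B$
for the quantum Hopf line bundles. The freeness of the Dirac spinors in \cite{dgh} is
the case $\mu=-\mu'=\omega_1$. On an arbitrary quantum flag manifold, two associated
modules $\Gamma_Y$ and $\Gamma_{Y'}$ of rank at least two are isomorphic exactly when
$\mathcal E_Y$ and $\mathcal E_{Y'}$ have the same class in $K_0(G/Q)$.
\hfill$\Diamond$
\end{example}

\begin{example}{\it (Quantum Stiefel bundles.)~}\em
For $2\le k\le n$, the $\cO_q(SL_k)$-Galois extension
$R=\cO_q(SL_{n+1}/SL_k)\subseteq\cO_q(SL_{n+1})$ is cleft. Indeed, $R$ is isomorphic to
the algebra $A$ for which $\Theta$ consists of the first $k-1$ simple roots. Comodules
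restricted from $SL_{n+1}$ give free associated modules. Restriction is onto on
representation rings, as one sees from the exterior powers of the vector
representation. Hence the module associated to any $V$ is stably free of rank $\dim V$.
Non-trivial simple comodules have dimension at least two, so Theorem~\ref{main} and
(\ref{cleft}) apply.

For $k=n$ this is the quantum frame bundle $SU_q(n+1)\to S_q^{2n+1}$. Its classical
limit is non-trivial for every $n\ge2$, because $\pi_{2n}(SU(n))=\Z/n!$ and
$\pi_{2n}(SU(n+1))=0$ \cite{bo}. So the classical associated module of rank $n$ is not
free, and the classical extension is not cleft.
\hfill$\Diamond$
\end{example}

\section{Appendix: Modules of rank one}

We show that the bound in Theorem~\ref{main} is optimal for each of our algebras. The
construction is of the kind introduced by Stafford in \cite{s85}.

\begin{prop}
Every algebra $R=B_\Lambda$ has a stably free module of rank one which is not free.
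\end{prop}
\bpf
Consider the following non-zero elements of $B$:
\[
x=c_{f_\varrho,v_{w_0\varrho}}\,c_{f_{-\varrho},v_{-w_0\varrho}},\qquad
y=c_{f_\varrho,v_{w_0\varrho}}\,c_{f_{-\varrho},v_{-\varrho}} .
\]
The weight of $x$ is zero, and that of $y$ is $w_0\varrho-\varrho\ne0$. By
(\ref{comm}), $xy=\kappa yx$ with $\kappa=q^{2(w_0\varrho,w_0\varrho-\varrho)}\ne1$.
In particular, $x$ is transcendental. If $y=(1+\lambda x)r_\lambda$ for all
$\lambda\ne0$, then the $r_\lambda$ are linearly independent, by partial fractions.
This is impossible, since $R$ has countable dimension. So, after rescaling $x$, we have
$y\notin(1+x)R$.

The identity
\[
(1+x)(\kappa+y)-(1+y)(1+\kappa x)=\kappa-1
\]
shows that the map $R^2\to R$, $(r,r')\mapsto(1+x)r+(1+y)r'$, is onto. Its kernel is a
stably free right module of rank one. It is isomorphic to the right ideal
$\mathfrak k=\{r\mid(1+y)r\in(1+x)R\}$. Using this identity and
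$y(1+\kappa x)=(1+x)y$, one checks that $\mathfrak k$ contains
\[
f=(1+\kappa x)(1+x),\qquad g=\kappa(1+x)+(1+\kappa x)y .
\]
Suppose that $\mathfrak k$ is free. Its generator divides the homogeneous element $f$
of the weight-graded domain $R$, and so is homogeneous. Hence $\mathfrak k$ is graded,
and it contains the weight zero part of $g$. This gives $y(1+x)\in(1+x)R$. But
$y(1+x)=\kappa^{-1}(1+x)y+(1-\kappa^{-1})y$, so $y\in(1+x)R$, a contradiction. The dual
of $\mathfrak k$ is the required left module.
\epf

\end{document}
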